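\documentclass[12pt,oneside,reqno]{amsart}

\usepackage[letterpaper,textwidth=6.9in,textheight=9.6in,centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\intt}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}

\title[The Mahler conjecture in three dimensions]{An Elementary Proof of the Mahler Conjecture in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Li, Xi and Xu proved the three-dimensional Mahler conjecture for general convex bodies, together with its equality case. We give a short self-contained proof of their theorem. The inequality follows from Euler's formula and the planar Brunn--Minkowski inequality, by induction on the number of vertices and facets. The equality case follows by cutting a body, and then a polar body, with four planes.
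\end{abstract}

\maketitle

\section{Introduction}

To a convex body $K\subset\R^n$ with the origin $o$ in its interior one associates the \emph{polar body}
\[
K^\circ=\{y\in\R^n: x\cdot y\le 1\text{ for every }x\in K\}.
\]
By the Blaschke--Santal\'o inequality \cite{Santalo}, ellipsoids maximize $|K|\,|K^\circ|$ among bodies with centroid $o$. The question of the minimum goes back to Mahler \cite{Mahler}.

\medskip
\noindent{\bf Mahler conjecture.} {\it For convex bodies $K\subset\R^n$ with $o\in\intt K$, the product $|K|\,|K^\circ|$ is at least $(n+1)^{n+1}/(n!)^2$, its value at a simplex with centroid $o$.}
\medskip

Mahler proved the planar inequality, and Meyer \cite{Meyer} determined its equality case. Bourgain--Milman \cite{BM} obtained the conjectured bound up to a factor $c^n$. Kim--Reisner \cite{KR} showed that the simplex is a strict local minimizer, adapting the work of Nazarov--Petrov--Ryabogin--Zvavitch \cite{NPRZ} on the cube. The companion conjecture for symmetric bodies, which we do not treat, was proved in $\R^3$ by Iriyeh--Shibata \cite{IS}. The survey \cite{FMZ} describes many other results.

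The shadow systems of Rogers--Shephard \cite{RS} were applied to this problem by Campi--Gronchi \cite{CG} and by Meyer--Reisner \cite{MR}, who settled polytopes with at most $n+3$ vertices. In May 2026, Chen--Li--Xi--Xu \cite{CLXX} introduced a special class of shadow systems, called shadow flows, and used them to settle dimension three. A later preprint of OpenAI \cite{OpenAI} treats all dimensions by a much longer argument, involving Gaussian projections onto cones, matrix inequalities, and scalar estimates established by finite certificates.

Our purpose is to give a simpler proof of the theorem of \cite{CLXX}. Call a tetrahedron \emph{centered} if its centroid is $o$.

\medskip
\noindent{\bf Main Result.} {\it If $K\subset\R^3$ is a convex body and $o\in\intt K$, then
\[
|K|\,|K^\circ|\ge\frac{64}{9}.
\]
Equality holds exactly when $K$ is a centered tetrahedron.}
\medskip

The proof in \cite{CLXX} examines a minimizer among polytopes with at most $N$ vertices. It shows that shadow flows preserve the face lattice for a short time, and then invokes the convexity and rigidity theorems of Meyer--Reisner for polars about the Santal\'o point \cite[Theorem 1 and Proposition 7]{MR}. The equality case also requires the stability theorem of Kim--Reisner. The present proof invokes none of these results, because of three changes.

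First, we never move the center of polarity. Two linear conditions on the speeds of the vertices keep the polar volume from ever exceeding its initial value, so Santal\'o points do not appear. Second, we run the flow until a vertex or a facet disappears. Induction then replaces both the minimizer and the rigidity theorem. Third, we show that a body near a centered tetrahedron can be turned into a tetrahedron by two cuts, one of them on the polar side, and that each non-trivial cut lowers the volume product. This short argument, which appears to be new, replaces the theorem of Kim--Reisner.

Several ideas are taken from earlier work. Admissible speeds, their count by Euler's formula for a polytope or its polar, and the reduction of the equality case to a local statement by connectedness are due to \cite{CLXX}. The convexity property of the two halves of a polar body is from \cite{CG,MR}, and we include its short proof. Moving vertices until the combinatorial type changes is the method of Mahler in the plane and of \cite[Section 3]{MR} for polytopes with few vertices.

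Section \ref{sec:tools} contains two classical lemmas. Sections \ref{sec:polar} and \ref{sec:flow} control the polar volume and the volume along a flow, and Section \ref{sec:count} carries out the induction. The inequality is deduced in Section \ref{sec:ineq} and the equality case in Section \ref{sec:eq}.

\section{Notation and basic tools}\label{sec:tools}

Let $\K$ be the space of convex bodies in $\R^3$ with $o$ in their interior, with the Hausdorff metric. Thus $K_j\to K$ in $\K$ if and only if $\mu_j^{-1}K\subset K_j\subset\mu_jK$ for some $\mu_j\to1$. Volume and polarity are continuous on $\K$, and hence so is the \emph{volume product}
\[
M(K)=|K|\,|K^\circ|.
\]
It is invariant under $GL(3)$, and $M(K^\circ)=M(K)$. We write $h_K(y)=\max_{x\in K}x\cdot y$, so that $K^\circ=\{h_K\le1\}$ and $\partial K=\{h_{K^\circ}=1\}$. The numbers of vertices, edges and facets of a polytope are denoted by $V$, $E$ and $F$. Polarity exchanges $V$ and $F$.

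Besides such basic facts (see \cite{Schneider}), we use Euler's formula $V-E+F=2$, Blaschke's selection theorem, and the Brunn--Minkowski inequality
\[
|\theta X+(1-\theta)Y|\ge|X|^\theta|Y|^{1-\theta},\qquad 0<\theta<1,
\]
for the areas of compact convex sets $X,Y\subset\R^2$.

We first compute the volume product of a tetrahedron.

\begin{lemma}\label{lem:tetra}
If $o$ has barycentric coordinates $b_0,\dots,b_3$ in a tetrahedron $S\in\K$, then
\[
M(S)=\frac1{36\,b_0b_1b_2b_3}\ge\frac{64}9,
\]
with equality exactly when $S$ is centered. In particular, the polar of a centered tetrahedron is centered.
\end{lemma}

\begin{proof}
After a linear map, $S=\conv\{o,e_1,e_2,e_3\}-(b_1,b_2,b_3)$. Then $|S|=1/6$, and $S^\circ$ has vertices $(1,1,1)/b_0$ and $-e_i/b_i$, $i=1,2,3$. The pyramids with apex $o$ over the facets of $S^\circ$ have volumes $b_i/(6b_0b_1b_2b_3)$, $0\le i\le3$. Since $\sum b_i=1$, the formula follows. The rest is the arithmetic--geometric mean inequality.
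\end{proof}

The next lemma is Ball's form \cite{Ball} of a theorem of Busemann \cite{Busemann}. We give the standard proof, as in \cite[Lemma 2]{MR}.

\begin{lemma}\label{lem:busemann}
Let $\varphi:\R^m\to[0,\infty)$ be log-concave and positive near the origin, and put
\[
J(z)=\int_0^\infty\varphi(\rho z)\,d\rho\in(0,\infty].
\]
Then $1/J:\R^m\to[0,\infty)$ is convex.
\end{lemma}

\begin{proof}
As $1/J$ is positively homogeneous, it suffices to prove subadditivity. Fix $z,z'\in\R^m$ and numbers $0<a<J(z)$, $0<b<J(z')$. For $0<t\le1$ define $r(t),s(t)>0$ by
\[
\int_0^{r}\varphi(\rho z)\,d\rho=at,\qquad \int_0^{s}\varphi(\rho z')\,d\rho=bt.
\]
A log-concave function on a line is continuous in the interior of the interval where it is positive. Hence $r$ and $s$ are $C^1$, with $\varphi(rz)\dot r=a$ and $\varphi(sz')\dot s=b$. Put $w=rs/(r+s)$ and $\theta=s/(r+s)$. Then
\[
w(z+z')=\theta\, rz+(1-\theta)\,sz',\qquad
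\dot w=\theta^2\dot r+(1-\theta)^2\dot s\ge(\theta\dot r)^\theta\bigl((1-\theta)\dot s\bigr)^{1-\theta}.
\]
Log-concavity and the geometric--harmonic mean inequality give
\[
\varphi\bigl(w(z+z')\bigr)\,\dot w\ge(\theta a)^\theta\bigl((1-\theta)b\bigr)^{1-\theta}\ge\Bigl(\frac1a+\frac1b\Bigr)^{-1}.
\]
Integrating over $0<t\le1$, we get $1/J(z+z')\le1/a+1/b$. Now let $a\to J(z)$ and $b\to J(z')$.
\end{proof}

\section{Admissible speeds and the polar volume}\label{sec:polar}

Write $\R^3=\R^2\times\R$, call the last direction \emph{vertical}, and let $\pi$ be the projection onto $\R^2$. Fix a polytope $P\in\K$ with vertices $x_i=(p_i,z_i)$, $1\le i\le V$. A \emph{speed} $\alpha\in\R^V$ determines the polytopes
\[
P_t=\conv\{x_1(t),\dots,x_V(t)\},\qquad x_i(t)=(p_i,z_i+t\alpha_i),\qquad t\in\R.
\]

\begin{definition}[Chen--Li--Xi--Xu \cite{CLXX}]
The speed $\alpha$ is \emph{admissible} if for each non-vertical facet $G$ of $P$ there is an affine function $\ell_G:\R^2\to\R$ with $\ell_G(p_i)=\alpha_i$ whenever $x_i\in G$. The family $(P_t)$ is then called a \emph{shadow flow}.
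\end{definition}

The admissible speeds form a linear space $\mathcal A(P)$. When it is large enough, one speed controls the polar volume for all time.

\begin{lemma}\label{lem:speed}
If $\dim\mathcal A(P)\ge5$, then there is $\alpha\in\mathcal A(P)$ such that
\begin{enumerate}
\item[(a)] $P_t\in\K$ and $|P_t^\circ|\le|P^\circ|$ for every $t\in\R$;
\item[(b)] the points $(p_i,\alpha_i)$, $1\le i\le V$, are not coplanar.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\zeta\in\R^V$, let $\varphi(\zeta)$ be the area of
\[
\{u\in\R^2: p_i\cdot u+\zeta_i\le1\text{ for all }i\}.
\]
This set is bounded, because the origin is interior to $\pi P$. The function $\varphi$ is positive near $0$. Since the constraints are jointly linear in $(u,\zeta)$, it is log-concave by the Brunn--Minkowski inequality. Let $J$ be as in Lemma \ref{lem:busemann}, and let $z=(z_1,\dots,z_V)$. For any $\alpha$ and $t$, the horizontal section of $P_t^\circ=\{y:x_i(t)\cdot y\le1\text{ for all }i\}$ at height $\rho$ has area $\varphi(\rho(z+t\alpha))$. Therefore
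\begin{equation}\label{eq:halves}
|P_t^\circ|=J(z+t\alpha)+J(-z-t\alpha).
\end{equation}

Let $\xi_+$ and $\xi_-$ be subgradients of the finite convex function $1/J$ at $z$ and $-z$. Number the vertices so that $p_1,p_2,p_3$ are not collinear. Since $\dim\mathcal A(P)\ge5$, some non-zero $\alpha\in\mathcal A(P)$ satisfies the four linear equations
\[
\xi_+\cdot\alpha=\xi_-\cdot\alpha=0,\qquad \alpha_1=\alpha_2=\alpha_3.
\]
The first two give $1/J(\pm(z+t\alpha))\ge1/J(\pm z)$ for all $t$, so $|P_t^\circ|\le|P^\circ|$ by \eqref{eq:halves}. It follows that $o\in\intt P_t$, for otherwise the convex set $P_t^\circ$ would contain a ray as well as a ball, and would have infinite volume. This proves (a).

A plane containing all the points $(p_i,\alpha_i)$ would be horizontal, by the last two equations. Then $\alpha_1\ne0$ and $P_t=P+t\alpha_1e_3$, which does not contain $o$ for large $t$. This contradicts (a) and proves (b).
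\end{proof}

\section{Shadow flows remove a vertex or a facet}\label{sec:flow}

We follow the flow until a vertex first reaches the plane of another non-vertical facet. Note that (a) and (b) are unaffected by replacing $\alpha$ with $-\alpha$.

\begin{lemma}\label{lem:flow}
Let $\alpha\in\mathcal A(P)$ satisfy {\rm(a)} and {\rm(b)}. After possibly replacing $\alpha$ with $-\alpha$, there is $T\in(0,\infty)$ such that $|P_t|\le|P|$ for $0\le t\le T$, and
\[
V(P_T)+F(P_T)<V(P)+F(P).
\]
\end{lemma}

\begin{proof}
Throughout, $G$ runs over the non-vertical facets of $P$. The plane of $G$ is the graph of an affine function $f_G$. Put $\sigma_G=1$ if this plane supports $P$ from above, and $\sigma_G=-1$ if it does so from below. Choose the sign of $\alpha$ so that
\[
c:=\sum_G\sigma_G\int_{\pi G}\ell_G\le0.
\]
By admissibility, the polygon $G_t=\conv\{x_i(t):x_i\in G\}$ lies in the graph $H_G(t)$ of $f_G+t\ell_G$. Let $T\in(0,\infty]$ be the first positive time at which $x_i(T)\in H_G(T)$ for some pair with $x_i\notin G$.

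For finite $t\in[0,T]$, no point $x_i(t)$ has crossed a plane $H_G(t)$, so $H_G(t)$ supports $P_t$ from the same side as at time $0$. Moreover $\pi G_t=\pi G$, and these projections tile $\pi P_t=\pi P$, once for $\sigma_G=1$ and once for $\sigma_G=-1$. Hence the polygons $G_t$ tile the entire upper and lower boundary of $P_t$, and
\[
|P_t|=\sum_G\sigma_G\int_{\pi G}(f_G+t\ell_G)=|P|+ct\le|P|.
\]
On the other hand, (b) shows that as $t\to\infty$,
\[
|P_t|/t=\bigl|\conv\{(p_i,z_i/t+\alpha_i)\}_i\bigr|\longrightarrow\bigl|\conv\{(p_i,\alpha_i)\}_i\bigr|>0.
\]
Thus $T<\infty$.

We now compare $P_T$ with $P$. Each vertex of $P_T$ is one of the points $x_i(T)$. Each non-vertical facet of $P_T$ is a union of polygons $G_T$. Each vertical facet of $P_T$ lies over an edge of $\pi P$ which contains $p_i$ for at least three indices $i$, and then $P$ also has a facet over that edge. So the numbers of vertices, of non-vertical facets and of vertical facets have not increased.

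Suppose that none of them has decreased. Then the points $x_i(T)$ are distinct vertices of $P_T$, and each $G_T$ is the whole facet $P_T\cap H_G(T)$. By the definition of $T$, we have $x_i(T)\in G_T$ for some $x_i\notin G$. This makes a vertex of $P_T$ a convex combination of other vertices, which is impossible.
\end{proof}

\section{Counting and induction in three dimensions}\label{sec:count}

The following count, taken from \cite[Section 5]{CLXX}, supplies the hypothesis of Lemma \ref{lem:speed}.

\begin{lemma}\label{lem:count}
If a polytope $P\in\K$ has $F\ge V\ge5$, then $\dim\mathcal A(P)\ge5$ after a suitable rotation.
\end{lemma}

\begin{proof}
A non-vertical facet $G$ with $m(G)$ vertices imposes $m(G)-3$ linear conditions on $\alpha\in\R^V$, and a vertical facet imposes none. If all facets are triangles, then $\dim\mathcal A(P)=V\ge5$. Otherwise, rotate $P$ so that a non-triangular facet is vertical. Summing over all facets and using Euler's formula, we see that the number of conditions is at most
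\[
\sum_G\bigl(m(G)-3\bigr)-1=2E-3F-1=2V-F-5\le V-5.\qedhere
\]
\end{proof}

We can now deform any polytope into a centered tetrahedron.

\begin{proposition}\label{prop:path}
Every polytope $P\in\K$ can be joined to a centered tetrahedron by a continuous path in $\K$ on which $M\le M(P)$.
\end{proposition}

\begin{proof}
We use induction on $V+F$. If $P$ is a tetrahedron, translate it at constant speed until it is centered. The barycentric coordinates of $o$ move along a segment to the maximum point of the log-concave function $b_0b_1b_2b_3$, so $M$ does not increase, by Lemma \ref{lem:tetra}.

Suppose that $P$ is not a tetrahedron. Polarity is continuous and preserves $M$, $V+F$ and the class of centered tetrahedra. The assertions for $P$ and $P^\circ$ are therefore equivalent, and we may assume that $F\ge V\ge5$. In suitably rotated coordinates, Lemmas \ref{lem:count}, \ref{lem:speed} and \ref{lem:flow} give a path $(P_t)_{0\le t\le T}$ in $\K$ with
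\[
|P_t|\le|P|\qquad\text{and}\qquad|P_t^\circ|\le|P^\circ|,
\]
ending at a polytope with smaller $V+F$. Continue from $P_T$ by the induction hypothesis.
\end{proof}

\section{Proof of the Main Result}

\subsection{The inequality}\label{sec:ineq}

\begin{theorem}\label{thm:ineq}
For every $K\in\K$ we have $M(K)\ge64/9$.
\end{theorem}

\begin{proof}
For polytopes this follows from Proposition \ref{prop:path} and Lemma \ref{lem:tetra}. Polytopes are dense in $\K$, and $M$ is continuous.
\end{proof}

\subsection{The equality case}\label{sec:eq}

A cut lowers the volume product if it leaves large faces and changes the support function in few directions. The next lemma makes this precise. Related comparisons appear in \cite{RSW}, for small caps at a point of positive curvature, and the pyramid estimate in the proof is of the kind used in \cite{NPRZ,KR}.

\begin{lemma}\label{lem:cut}
Let $B\in\K$, let $y_0,\dots,y_3$ be non-zero vectors, and let
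\[
A=\{x\in B: y_i\cdot x\le1\text{ for all }i\},\qquad A_i=\{x\in A:y_i\cdot x=1\}.
\]
Put
\[
\kappa=\min_i\frac{|\conv(\{o\}\cup A_i)|}{|A|},\qquad
\omega=\frac{|A^\circ\cap\{h_A\ne h_B\}|}{|A^\circ|}.
\]
If $\kappa>3\omega$, then $M(A)\le M(B)$, with equality only if $A=B$.
\end{lemma}

\begin{proof}
Suppose that $A\ne B$, so that $\max_ih_B(y_i)=1+\delta$ with $\delta>0$. Choose $i$ and $x\in B$ with $y_i\cdot x=1+\delta$. The pyramid over $A_i$ with apex $x$ lies in $B$ and meets $A$ only in its base. Its volume is $\delta$ times that of the pyramid over $A_i$ with apex $o$. Hence
\[
|B|/|A|\ge1+\kappa\delta.
\]
Next, $B\subset(1+\delta)A$, so $B^\circ\supset(1+\delta)^{-1}A^\circ$. Outside the cone $\{h_A\ne h_B\}$, the bodies $A^\circ$ and $B^\circ$ coincide. By Bernoulli's inequality and $\kappa\le1$,
\[
\frac{|B^\circ|}{|A^\circ|}\ge1-\omega+\frac{\omega}{(1+\delta)^3}\ge1-\frac{3\omega\delta}{1+\delta}\ge1-\frac{3\omega\delta}{1+\kappa\delta}.
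\]
Multiplying the two estimates gives $M(B)/M(A)\ge1+(\kappa-3\omega)\delta>1$.
\end{proof}

Fix a centered tetrahedron $\Delta$. Two applications of the lemma prove the qualitative form of the Kim--Reisner theorem that we need.

\begin{proposition}\label{prop:local}
If $K\in\K$ is sufficiently close to $\Delta$ and $M(K)\le64/9$, then $K$ is a centered tetrahedron.
\end{proposition}

\begin{proof}
Let $v_0,\dots,v_3$ be the vertices of $\Delta$, and let $w_i\cdot x=1$ be the plane of the facet opposite $v_i$. Shrink this facet about its centroid by the factor $\lambda=0.99$, and let $q_{ij}$ be the image of its vertex $v_j$, $j\ne i$. Let $a_{ij}$ be the point where the ray from $o$ through $q_{ij}$ meets $\partial K$. For each $i$, the three points $a_{ij}$ are linearly independent, so they span a triangle $D_i$ in a plane $y_i\cdot x=1$. Put
\[
S=\{x:y_i\cdot x\le1\text{ for all }i\},\qquad L=K\cap S.
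\]

All limits below are taken as $K\to\Delta$, and all assertions are for $K$ close enough to $\Delta$. We have $a_{ij}\to q_{ij}$ and $y_i\to w_i$. Thus $S$ is a tetrahedron, $S\to\Delta$ and $L\to\Delta$. Since $w_k\cdot q_{ij}<1$ for $k\ne i$, the triangle $D_i$ lies in the $i$th facet of $S$. It also lies in $K$. Therefore
\begin{equation}\label{eq:triangles}
D_i\subset\partial L\cap\partial S,\qquad |\conv(\{o\}\cup D_i)|\longrightarrow\frac{\lambda^2}4|\Delta|.
\end{equation}

\smallskip
\noindent\emph{First cut: $B=K$ and $A=L$.} By \eqref{eq:triangles}, $\liminf\kappa\ge\lambda^2/4$. We show that $\omega\to0$.

We claim that each $v_j$ has a neighborhood $U_j$, independent of $K$, with $K\cap U_j\subset S$. The inequality $y_j\cdot x\le1$ holds near $v_j$ because $y_j\to w_j$ and $w_j\cdot v_j<1$. For $i\ne j$, let $k,l$ be the remaining two indices. Then
\[
3\lambda v_j=(2+\lambda)q_{ij}-(1-\lambda)q_{ik}-(1-\lambda)q_{il}.
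\]
The signs of these coordinates persist near $v_j$, and do not change when the basis vectors are multiplied by positive numbers. So every $x$ in a fixed neighborhood of $v_j$ has the form
\[
x=\beta a_{ij}-\gamma a_{ik}-\gamma'a_{il},\qquad\beta,\gamma,\gamma'>0.
\]
If $x\in K$, convexity gives $\beta a_{ij}=x+\gamma a_{ik}+\gamma'a_{il}\in(1+\gamma+\gamma')K$. Since $a_{ij}\in\partial K$, it follows that $y_i\cdot x=\beta-\gamma-\gamma'\le1$. This proves the claim.

For almost every $y$, the maximum of $x\cdot y$ over $\Delta$ is attained only at one vertex $v_j$. For each such $y$, the maximum over $K$ is eventually attained in $U_j$, and then $h_L(y)=h_K(y)$ by the claim. As $L^\circ\to\Delta^\circ$, dominated convergence gives $\omega\to0$.

\smallskip
\noindent\emph{Second cut: $B=L^\circ$ and $A=S^\circ$.} The tetrahedron $S^\circ$ is contained in $L^\circ$, so it is cut out of $L^\circ$ by its own four facet planes. Since $S^\circ$ tends to the centered tetrahedron $\Delta^\circ$, we have $\kappa\to1/4$. By \eqref{eq:triangles}, both $h_A$ and $h_B$ equal $1$ on each $D_i$. They therefore agree on the four non-overlapping pyramids $\conv(\{o\}\cup D_i)\subset S=A^\circ$. Hence $\limsup3\omega\le3(1-\lambda^2)<1/4$.

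\smallskip
Thus $\kappa>3\omega$ for both cuts. Lemmas \ref{lem:cut} and \ref{lem:tetra} give
\[
M(K)\ge M(L)=M(L^\circ)\ge M(S^\circ)=M(S)\ge\frac{64}9.
\]
If $M(K)\le64/9$, then equality holds throughout, so $K=L=S$ and $S$ is centered.
\end{proof}

The paths of Proposition \ref{prop:path} turn this local statement into a global one.

\begin{theorem}\label{thm:eq}
If $K\in\K$ and $M(K)=64/9$, then $K$ is a centered tetrahedron.
\end{theorem}

\begin{proof}
For $Q\in\K$, put
\[
d(Q)=\min\{c\ge1:\Delta\subset\Phi Q\subset c\Delta\text{ for some }\Phi\in GL(3)\}.
\]
The minimum exists, since for each $c$ these maps $\Phi$ form a compact set. The function $d$ is invariant under $GL(3)$ and equals $1$ exactly on centered tetrahedra. It is continuous, because $\mu^{-1}Q\subset Q'\subset\mu Q$ implies $\mu^{-2}d(Q)\le d(Q')\le\mu^2d(Q)$.

Suppose that $d(K)>1$. Choose $c\in(1,d(K))$ so close to $1$ that Proposition \ref{prop:local} applies to every body between $\Delta$ and $c\Delta$. Take polytopes $P_j\to K$ with $d(P_j)>c$. By the intermediate value theorem, the path from $P_j$ given by Proposition \ref{prop:path} contains a body $Q_j$ with
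\[
d(Q_j)=c,\qquad M(Q_j)\le M(P_j).
\]
After linear maps, $\Delta\subset Q_j\subset c\Delta$. By Blaschke's selection theorem, a subsequence converges to a body $Q$ with $\Delta\subset Q\subset c\Delta$, $d(Q)=c$ and $M(Q)\le M(K)=64/9$. Proposition \ref{prop:local} now gives $d(Q)=1$, a contradiction.
\end{proof}

Theorems \ref{thm:ineq} and \ref{thm:eq}, together with the value computed in Lemma \ref{lem:tetra}, prove the {\bf Main Result}.

\end{document}
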